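\documentclass[onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tH}{\widetilde H}
\newcommand{\bH}{\mathbb H}
\newcommand{\dG}{d\Gamma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Rigorous Study of the Anomalous Breathing Mode of a Bose-Condensed Gas\\ with Finite-Range Gaussian Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ bosons in a two-dimensional harmonic trap with a repulsive Gaussian interaction of range $\sigma$. Starting from the many-body Schr\"odinger equation, we determine the leading deviation of the first breathing mode from $2\hbar\omega_\perp$ for large $N$, at any fixed mean-field coupling. It consists of a positive term of order $1/N$, the quantum anomaly, and a negative term of order $\sigma^2$. Both coefficients are explicit integrals of the Gross-Pitaevskii density. The formula is proved for $\sigma\to0$ at any rate, including the exponentially short ranges of the Gross-Pitaevskii regime. We also show that the ground state energy is not monotonic in $\sigma$. Its maximum lies asymptotically at $\sqrt2$ times the range at which the breathing mode crosses $2\hbar\omega_\perp$.
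\end{abstract}
\maketitle

\section{Introduction}
A trapped two-dimensional (2D) Bose gas is one of the simplest systems in which quantization breaks a classical symmetry. Pitaevskii and Rosch \cite{pr} showed that a scale-invariant interaction fixes the breathing mode at $2\hbar\omega_\perp$. A real interaction brings in two lengths, its range and its scattering length, and either can move the mode.

Imran and Ahsan \cite{ia} examined the effect of the range by diagonalizing the Hamiltonian of ten bosons with Gaussian repulsion in a truncated basis. They found that increasing $\sigma$ lowers the ground state energy, raises the degree of condensation, and takes the breathing mode below $2\hbar\omega_\perp$. The scattering length acts in the opposite direction. Olshanii, Perrin and Lorent \cite{opl} predicted an upward shift, the quantum anomaly, from hydrodynamics and the equation of state of the uniform gas. Later treatments use sum rules or a scaling ansatz \cite{hof,gy} and, for attractive bosons, Bogoliubov perturbation theory or a running coupling \cite{pet,ggp}. In Fermi gases an effective range was found to reduce the anomaly \cite{hu}. These many-body calculations do not control the error in the eigenvalue.

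The rigorous results known to us do not resolve the anomaly. Bo{\ss}mann, Petrat and Seiringer \cite{bps} expand the low-lying energies to all orders in $1/N$ for a fixed interaction range, and leave open the case of potentials that approach a $\delta$-function. In the 2D Gross-Pitaevskii regime, Caraci, Cenatiempo and Schlein \cite{ccs} obtain the excitation energies on a torus with an error of about $N^{-1/10}$. The anomaly is of order $1/N$.

In this paper we obtain the breathing eigenvalue of the trapped $N$-body Hamiltonian with an error $o(1/N+\sigma^2)$. This proves the existence of the anomaly, gives its size from weak coupling to the Thomas-Fermi limit, and determines the range at which the effect seen in Ref.~\cite{ia} overcomes it. The gain in precision comes from exact sum rules. Once the breathing level is shown to be isolated, they express its shift as $1/N$ times ground state quantities that Bogoliubov theory can resolve.

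Section~\ref{model} defines the model. In Sec.~\ref{results} we state the result and prove it, treating first the ground state, then the breathing mode, and finally arbitrarily short ranges. Section~\ref{conc} contains our conclusions.

\section{The Model}\label{model}
In units of $\hbar\omega_\perp$ and $a_\perp=\sqrt{\hbar/M\omega_\perp}$, the Hamiltonian on symmetric functions of $x_1,\dots,x_N\in\mathbb R^2$ is
\begin{equation}
H=\sum_{j}h_j+\sum_{i<j}v(x_i-x_j),\qquad h=\tfrac12(-\Delta+|x|^2),\qquad v=gG_\sigma,\qquad G_\sigma(x)=\frac{e^{-|x|^2/2\sigma^2}}{2\pi\sigma^2}.
\end{equation}
This is the model of Ref.~\cite{ia} after integration over the frozen axial state. We assume $0<g\le g_0$, with $g_0$ arbitrary but fixed. The letters $c,C$ denote positive constants independent of $N$, $g$ and $\sigma$.

The center of mass separates, and has its own excitation of energy exactly $2$. We therefore consider the \emph{internal sector}, in which the total angular momentum is zero and the center of mass is in its ground state. Its two lowest eigenvalues are the ground state energy $E_0$ and $E_1$. The first breathing mode has energy $E_{BM}=E_1-E_0$. Condensation is measured by the largest eigenvalue $\lambda_1$ of the ground state one-particle density matrix, normalized to unit trace.

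Two-body scattering replaces $g$ by an effective coupling $\bar g$, defined by
\begin{equation}
\frac1{\bar g}=\frac1g+\frac1{2\pi}\ln\frac1\sigma .
\end{equation}
To see this, let $f>0$ be the regular radial solution of $-\Delta f+vf=0$ with $\int vf=1$, and put $\Gamma(x)=-(2\pi)^{-1}\ln|x|$. A radial harmonic function is constant, so
\begin{equation}\label{scat}
f+\Gamma*(vf)=\alpha ,
\end{equation}
and $e^{-2\pi\alpha}$ is the scattering length. We have $0\le2\pi rf'(r)\le1$ and $1\ge\int_{|x|>\sigma}vf\ge gf(\sigma)e^{-1/2}$. This gives the first of the relations
\begin{equation}\label{alpha}
vf\le CG_\sigma\ln(2+|x|/\sigma),\qquad \alpha=1/\bar g+O(1).
\end{equation}
The second follows from the first on integrating Eq.~(\ref{scat}) against $G_\sigma$.

For $\gamma>0$, let $\varphi_0>0$ be the normalized minimizer of the Gross-Pitaevskii functional $\av{\varphi,h\varphi}+\frac\gamma2\int|\varphi|^4$. It is unique and radial \cite{lsy}. We write $e_0$ for the minimum, $\mu_0$ for the chemical potential, and
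\begin{equation}
\rho_0=\varphi_0^2,\qquad I=\int\rho_0^2,\qquad J=\int|\nabla\rho_0|^2 .
\end{equation}

\section{Results and Discussion}\label{results}
\begin{theorem}
Fix $\gamma>0$ and let $N\to\infty$.

(a) If $\sigma\to0$, $N\bar g\to\gamma$, and $\sigma\ge N^{-\beta}$ for some fixed $\beta$, then $1-\lambda_1=O(\ln N/N)$ and
\begin{equation}\label{slope}
\sigma\frac{\partial E_0}{\partial\sigma}=\frac{\gamma^2I}{4\pi}-\frac{\gamma J}{2}N\sigma^2+o(1+N\sigma^2),
\end{equation}
where the derivative is taken at fixed $g$.

(b) If $g=\gamma/N$, then $E_0$ attains its maximum over $0<\sigma<\infty$, and every maximizer satisfies $N\sigma_{\max}^2\to\gamma I/(2\pi J)$.

(c) If $\sigma\to0$ at any rate and $N\bar g\to\gamma$, then
\begin{equation}\label{main}
E_{BM}=2+\frac{\gamma}{2e_0}\left(\frac{\gamma I}{4\pi N}-J\sigma^2\right)+o\left(\frac1N+\sigma^2\right).
\end{equation}
\end{theorem}

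In Secs.~\ref{cond}--\ref{breath} we work under the hypotheses of (a), take $N$ large, and allow constants to depend on $\beta$ and $\gamma$. Then $L=1+\ln(1/\sigma)=O(\ln N)$ and $\gamma_N=(N-1)g\to\gamma$. The lower bound on $\sigma$ is removed in Sec.~\ref{short}.

\subsection{Ground State: Degree of Condensation}\label{cond}
We begin with a bound on the $k$-particle probability densities $\rho^{(k)}$ that does not depend on the range. It is a semigroup version of the Schr\"odinger inequalities of Ref.~\cite{ho}.

\begin{lemma}\label{dens}
Let $v\ge0$ be bounded and integrable, and allow in $h$ an additional potential bounded by $C$. Let $\Lambda\ge1+N\|v\|_1$. If $\Psi$ is normalized and lies in the spectral subspace $H\le E_0+\Lambda$, then for $k\le3$
\[
\rho^{(k)}(x_1,\dots,x_k)\le C\prod_{i\le k}\Lambda e^{-|x_i|^2/2\Lambda}.
\]
\end{lemma}
\begin{proof}
The bosonic ground state is also the lowest state without symmetry restriction. Adding particles in the oscillator ground state therefore gives $E_0(N)-E_0(N-k)\le C\Lambda$. Put $t=1/\Lambda$ and write $\Psi=e^{-t(H-E_0)}\Phi$, with $\|\Phi\|\le e$. By the Feynman-Kac formula, dropping all interactions of the first $k$ particles gives
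\[
|\Psi|\le Ce^{tE_0(N)}\big[(e^{-th})^{\otimes k}\otimes e^{-tH_{N-k}}\big]|\Phi|,
\]
where $h$ is now the pure oscillator. Take the $L^2$ norm in the other $N-k$ variables and apply the Cauchy-Schwarz inequality in the first $k$. This gives $\rho^{(k)}\le C\prod_ie^{-2th}(x_i,x_i)$. Mehler's formula, $e^{-2th}(x,x)=e^{-|x|^2\tanh t}/(2\pi\sinh2t)$, completes the proof.
\end{proof}

Let $\varphi>0$ be the normalized minimizer of the Hartree functional $\av{\varphi,h\varphi}+\frac12\gamma_N\av{\rho,G*\rho}$, where $\rho=\varphi^2$ and $G=G_\sigma$. It is unique \cite{bps}, hence radial. We call its energy $e_H$. It is the ground state of
\[
\fh=h+\gamma_NG*\rho-\mu,\qquad \fh\varphi=0 .
\]
The chemical potential $\mu$ is bounded, and $h\varphi\le\mu\varphi$ gives $\varphi\le\mu^kh^{-k}\varphi$ for every $k$. Together with elliptic regularity, this bounds $\varphi$ uniformly in the Schwartz class. Compactness and uniqueness then give $\varphi\to\varphi_0$ in that class, and $e_H\to e_0$. In particular the gap of $\fh$ stays open, so that $ch\le\fh\le Ch$ as forms on $\varphi^\perp$. We denote the projection onto $\varphi^\perp$ by $\Pi$.

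We shall use pair potentials $u(x)=\sigma^{-2}u_1(x/\sigma)$, with $u_1$ a fixed real radial Schwartz function. Define
\begin{gather*}
Z_u(x,y)=u(x-y)-u*\rho(x)-u*\rho(y)+\av{\rho,u*\rho},\qquad \cZ_u=g\sum_{i<j}Z_u(x_i,x_j),\\
V_u=g\sum_{i<j}u(x_i-x_j),\qquad c_u=\tfrac12N\gamma_N\av{\rho,u*\rho}.
\end{gather*}
Then, exactly,
\begin{equation}\label{split}
V_u=c_u+\gamma_N\sum_j\big[u*\rho(x_j)-\av{\rho,u*\rho}\big]+\cZ_u,\qquad
\tH:=H-Ne_H=\sum_j\fh_j+\cZ_G .
\end{equation}

Following Ref.~\cite{lnss}, we identify the $N$-body space with the part $\cN\le N$ of the Fock space over $\varphi^\perp$, where $\cN$ counts the particles outside $\varphi$. The identification sends $a^\dagger(\varphi)a(\varphi)$ to $N-\cN$, and $a^\dagger(\psi)a(\varphi)$ to $a^\dagger(\psi)\sqrt{N-\cN}$ for $\psi\perp\varphi$. We write $\dG$ for second quantization and $\cK=\dG(\fh)\ge c\cN$. For a real symmetric kernel $k$ we put $P(k)=\frac12\int k(x,y)a_xa_y$. Let $K_u$ be the kernel $\gamma_N\varphi(x)u(x-y)\varphi(y)$, projected by $\Pi$ in both variables. As an operator it is uniformly bounded, and $K:=K_G\ge0$. Since $\int Z_u(x,y)\rho(y)\,dy=0$, one finds, as in Ref.~\cite{bps},
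\begin{align}
\cZ_u={}&\frac{N-\cN}{N-1}\dG(K_u)+\frac g2\int Z_u(x,y)a_x^\dagger a_y^\dagger a_xa_y\nonumber\\
&+\Big[\frac{\sqrt{(N-\cN)(N-\cN-1)}}{N-1}P(K_u)+g\sqrt{N-\cN}\int Z_u(x,y)\varphi(y)a_x^\dagger a_xa_y+{\rm h.c.}\Big].\label{fock}
\end{align}
On the sectors $\cN>N$ we set $\cZ_u=0$, $V_u=c_u$ and $\tH=\cK$. This adds only eigenvalues larger than $cN$ to $\tH$. On the full Fock space we define
\[
R_u=\cZ_u-\dG(K_u)-P(K_u)-P(K_u)^\dagger,\qquad
\bH=\dG(\fh+K)+P(K)+P(K)^\dagger ,
\]
so that $\tH=\bH+R_G$. We also use the norms $\|\Phi\|_{(m)}=\|(\cK+1)^{1/2}(\cN+1)^m\Phi\|$.

\begin{lemma}\label{apriori}
(i) If $\Phi$ has $n$ excitations and $\Phi'$ is arbitrary, then
\begin{equation}\label{rem}
|\av{\Phi',R_u\Phi}|\le CL\sqrt{(n+1)/N}\;\|\Phi'\|_{(0)}\|\Phi\|_{(0)} .
\end{equation}
(ii) Both $\tH$ and $\bH$ are bounded below by $\frac14\cK-CL$, and their lowest eigenvalues are at most $0$.

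(iii) A normalized eigenvector of $\tH$ or $\bH$ with eigenvalue at most $C$ satisfies $\|\Psi\|_{(m)}\le C_mL^{m+1/2}$ for $m=0,\frac12,1,\dots$
\end{lemma}
\begin{proof}
(i) The 2D Sobolev inequality $\|\psi\|_{2p}^2\le Cp\|\psi\|_{H^1}^2$ and H\"older's inequality, with $p=L+1$, give
\begin{equation}\label{sob}
|u(x-y)|\le CL(1-\Delta_x).
\end{equation}
Hence $\int|Z_u|\,\|a_xa_y\Phi\|^2\le CLn\|\Phi\|_{(0)}^2$. Also $\int|Z_u(x,y)|\rho(y)\,dy\le C$. Apply the Cauchy-Schwarz inequality with weight $|Z_u|$, noting that $P(K_u)=\frac12\gamma_N\int Z_u\varphi(x)\varphi(y)a_xa_y$. In units of $C\|\Phi'\|_{(0)}\|\Phi\|_{(0)}$, the matrix elements of $\dG(K_u)$, $P(K_u)$, the cubic term and the quartic term are at most
\[
1,\qquad \sqrt L,\qquad \sqrt{L(n+1)/N},\qquad Ln/N ,
\]
and the same holds for their adjoints. The prefactors of the quadratic terms in Eq.~(\ref{fock}) differ from $1$ by at most $C(n+1)/N$. If either sector has more than $N$ excitations, $R_u$ contains only quadratic terms. This proves Eq.~(\ref{rem}). It also bounds the matrix elements of $\tH$ and $\bH$ between sectors by $CL\|\Phi'\|_{(0)}\|\Phi\|_{(0)}$.

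(ii) The vacuum gives the upper bounds. Put $Y=\frac12\fh+K$ and $b=a+Y^{-1}Ka^\dagger$. Expanding $b^\dagger Yb\ge0$ and using $KY^{-1}K\le K\le Y$, we obtain
\[
\bH\ge\tfrac12\cK-\tfrac12\Tr KY^{-1}K\ge\tfrac12\cK-\Tr K\fh^{-1}K\ge\tfrac12\cK-CL .
\]
The last step uses $|\av{\psi,\varphi\,G(\cdot-y)}|^2\le CL\av{\psi,\fh\psi}$ for $\psi\perp\varphi$, which follows from Eq.~(\ref{sob}).

For $\tH$ we first prove the weaker bound
\begin{equation}\label{crude}
\tH\ge\tfrac12\cK-CN^{2/3}.
\end{equation}
Let $\Psi$ be the ground state of the auxiliary $N$-body operator $\sum_j\fh_j+2\cZ_G$. Its energy is at most $0$ and $\cZ_G\ge-CN$, so $\|\nabla_1\Psi\|\le C$. Lemma~\ref{dens} applies to this operator with $\Lambda=O(1)$.

Put $\eta=\max(\sigma,N^{-1/3})$. The kernel $Z_{G_\eta}$ is positive semidefinite, so Onsager's argument gives $\cZ_{G_\eta}\ge-\frac g2\sum_iZ_{G_\eta}(x_i,x_i)\ge-CN^{2/3}$. If $\eta>\sigma$, write $G_\sigma-G_\eta=\nabla\cdot F$, where
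\[
F(x)=\frac{x}{2\pi|x|^2}\big(e^{-|x|^2/2\eta^2}-e^{-|x|^2/2\sigma^2}\big),\qquad \|F\|_1\le C\eta,\qquad \|F\|_2^2\le CL .
\]
The constant and one-body terms of $\cZ_G-\cZ_{G_\eta}$ are $O(N\eta)$. In the two-body term we integrate by parts in $x_1$ and use the bounds on $\rho^{(2)}$ and $\rho^{(3)}$. Its expectation is at most, in absolute value,
\[
gN\|\nabla_1\Psi\|\,\Big\|\sum_{j\ge2}F(x_1-x_j)\Psi\Big\|\le C(NL+N^2\eta^2)^{1/2}\le CN^{2/3}.
\]
The auxiliary operator is thus bounded below by $-CN^{2/3}$, which is Eq.~(\ref{crude}).

We now localize in $\cN$ as in Ref.~\cite{lnss}. Choose smooth functions $\chi_1,\chi_2$ of $\cN/N^{3/4}$, with $\chi_1^2+\chi_2^2=1$, supported in $\cN\le2N^{3/4}$ and $\cN\ge N^{3/4}$ respectively. Then
\[
\tH=\sum_i\chi_i\tH\chi_i+\tfrac12\sum_i[\chi_i,[\chi_i,\tH]],
\]
and the double commutators are bounded by $CLN^{-3/2}(\cK+1)$. On the support of $\chi_1$, Eq.~(\ref{rem}) gives $\tH\ge\bH-CLN^{-1/8}(\cK+1)$. On the support of $\chi_2$, Eq.~(\ref{crude}) gives $\tH\ge\frac13\cK$. This proves (ii).

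(iii) The case $m=0$ follows from (ii). Let $\chi=\min(\cN+1,n_0)^m$, and let $E$ be the eigenvalue. Then
\[
\av{\chi\Psi,(\tH-E)\chi\Psi}=-\tfrac12\av{\Psi,[\chi,[\chi,\tH]]\Psi}\le C_mL\|\Psi\|_{(m-1/2)}^2 .
\]
Use (ii) and $\|\chi\Psi\|\le C\|\Psi\|_{(m-1/2)}$, and let $n_0\to\infty$. This gives $\|\Psi\|^2_{(m)}\le C_mL\|\Psi\|^2_{(m-1/2)}$. The proof for $\bH$ is the same.
\end{proof}

From now on $\av{\cdot}$ is the expectation in the ground state $\Psi_0$. The lemma gives $E_0=Ne_H+O(L)$ and $1-\lambda_1\le\av{\cN}/N\le CL/N$, which is the first assertion of (a).

\subsection{Ground State: Energy}\label{energy}
Scale invariance is broken by the operators
\[
W=\sigma\partial_\sigma V_G,\qquad X=(\sigma\partial_\sigma+2)W .
\]
The Gaussian satisfies $w:=\sigma\partial_\sigma G=\sigma^2\Delta G$. Hence both operators have the form $V_u$ with $u=\sigma^2\Delta z$, where $z=G$ for $W$ and $z=4G+w$ for $X$. We shall show that such an operator is nearly a constant plus a commutator with $\tH$. The commutator involves a pair operator of the kind used to describe short-range correlations in Refs.~\cite{bbcs,ccs},
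\[
B_z=P(k)-P(k)^\dagger,\qquad k=\sigma^2K_z .
\]

Put $s=1+N\sigma^2$ and $\epsilon=(\sigma+N^{-1/2})(1+\sqrt N\sigma)$. Note that $\epsilon L^C=o(\sqrt s)$ for every $C$. We write $A\simeq A'$ if $A-A'$ changes $\cN$ by a bounded amount and, for some fixed $m$ and $C$,
\begin{equation}\label{negl}
|\av{\Phi',(A-A')\Phi}|\le\epsilon L^C\|\Phi'\|_{(0)}\|\Phi\|_{(m)} .
\end{equation}
By Lemma~\ref{apriori}(iii), this implies $\av{A}=\av{A'}+o(\sqrt s)$.

\begin{lemma}\label{comm}
For the two choices of $z$ above, and $u=\sigma^2\Delta z$,
\begin{equation}\label{sw}
V_u\simeq c_u+\Tr(Kk)+[\tH,B_z],\qquad [V_u,B_z]\simeq-\Tr(K_uk).
\end{equation}
\end{lemma}
\begin{proof}
Since $\|u*\rho\|_\infty\le C\sigma^2$, the one-body term in Eq.~(\ref{split}) consists of a part linear in $a,a^\dagger$, of size $\sqrt N\sigma^2(\cN+1)^{1/2}$, and a part of size $\sigma^2\cN$. Since $|\hat u(p)|\le C\sigma^2p^2$, we have $\pm\dG(K_u)\le C\sigma^2\cK$. With Eq.~(\ref{rem}), this shows that
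\begin{equation}\label{quad}
V_u\simeq c_u+P(K_u)+P(K_u)^\dagger,\qquad \tH\simeq\bH .
\end{equation}

The kernel $k$ has $L^2$ norm $O(\sigma)$ and operator norm $O(\sigma^2)$. From $\fh\varphi=0$ we get
\[
(\fh_x+\fh_y)\,\varphi(x)\varphi(y)z(x-y)=-\varphi(x)\varphi(y)\Delta z(x-y)-\big[\varphi(y)\nabla\varphi(x)-\varphi(x)\nabla\varphi(y)\big]\cdot\nabla z(x-y).
\]
At fixed $x-y$ the bracket has $L^2(dy)$ norm at most $C|x-y|$, and $\||x|\nabla z\|_2=C/\sigma$. Since $\Pi$ commutes with $\fh$ and $K$ is bounded,
\begin{equation}\label{kprime}
k':=\big[(\fh+K)_x+(\fh+K)_y\big]k=-K_u+O(\sigma)\quad\text{in }L^2 .
\end{equation}
As $\|K_u\|_2\le C/\sigma$, it follows that $\av{k,(\fh_x+\fh_y)k}\le C$. Therefore
\begin{equation}\label{Bbound}
\|B_z\Phi\|\le C\sigma\|(\cN+1)\Phi\|,\qquad \|B_z\Phi\|_{(m)}\le C_m\|\Phi\|_{(m+1)} .
\end{equation}
Commutation with $B_z$ thus preserves the relation $\simeq$. Here we use that powers of $\cN+1$ can be moved from $\Phi'$ to $\Phi$, sector by sector.

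The canonical commutation relations give, for any real symmetric kernel $K'$,
\begin{align*}
[\dG(\fh+K),B_z]&=-P(k')-P(k')^\dagger,\\
[P(K')+P(K')^\dagger,B_z]&=-\Tr(K'k)-\dG(K'k+kK').
\end{align*}
For $K'=K$ or $K_u$, the last term is bounded by $C\sigma^2\cN$. Combining these identities with Eqs.~(\ref{quad}) and (\ref{kprime}) proves the lemma.
\end{proof}

The constants in Eq.~(\ref{sw}) are easily evaluated. The projections $\Pi$ change the traces by $O(\sigma^2)$, so for $u'=G$ or $w$
\[
\Tr(K_{u'}k)=\gamma^2I\,\sigma^2\!\int u'z+o(1),\qquad c_u=-\tfrac12\gamma JN\sigma^2\!\int z+o(N\sigma^2).
\]
With $t=\sigma^2p^2$ we have $\hat G=e^{-t/2}$, $\hat w=-te^{-t/2}$, and $\sigma^2\int u'z=\frac1{4\pi}\int_0^\infty\hat u'\hat z\,dt$. Hence $\sigma^2\int G^2=1/4\pi$ and $\sigma^2\int Gw=-1/4\pi$. Abbreviate
\[
\kappa=\frac{\gamma^2I}{4\pi},\qquad \xi=\gamma JN\sigma^2 .
\]
A commutator with $\tH$ has zero expectation in $\Psi_0$, and so
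\begin{equation}\label{WX}
\av W=\kappa-\tfrac12\xi+o(s),\qquad \av X=3\kappa-2\xi+o(s),\qquad \av{[W,B_G]}=\kappa+o(s).
\end{equation}
By the Hellmann-Feynman theorem, the first relation is Eq.~(\ref{slope}). This completes the proof of (a).

\subsection{Excited State: First Breathing Mode}\label{breath}
Sum rules determine an average over excited states. To extract a single eigenvalue from them, we must exclude any other internal level near $2$, for every value of $\gamma$.

\begin{lemma}\label{isol}
There is $\delta>0$ such that, for large $N$, $H$ has exactly two excited states of zero angular momentum with excitation energy below $2+\delta$. Both excitation energies tend to $2$.
\end{lemma}
\begin{proof}
A Bogoliubov transformation brings $\bH$ to the form ${\rm const}+\dG(\mathsf E)$, where $\mathsf E^2=\fh^{1/2}(\fh+2K)\fh^{1/2}$ on $\varphi^\perp$ \cite{gs}. The transformation is built from $\fh$ and $K$, so it commutes with rotations. Define
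\[
M_-=h+\gamma\rho_0-\mu_0,\qquad M_+=h+3\gamma\rho_0-\mu_0,
\]
and let $\Pi_0$ project onto $\varphi_0^\perp$. Then $\fh-M_-\to0$ and $\Pi\to\Pi_0$ in norm, and $K\to\gamma\Pi_0\rho_0\Pi_0$ strongly. Since $M_-$ has compact resolvent, $\mathsf E^{-2}$ converges in norm. The eigenvalues of $\mathsf E$ therefore converge to the frequencies $\varepsilon$ for which $\varepsilon^{-2}$ is an eigenvalue of
\[
\mathsf S=M_-^{-1}(\Pi_0M_+\Pi_0)^{-1}\quad\text{on }\varphi_0^\perp .
\]
We examine these frequencies for each angular momentum $m$.

For $m\ne0$ the projection plays no role. If $x^1$ is a Cartesian coordinate, then $M_-(x^1\varphi_0)=-\partial_1\varphi_0$ and $M_+\partial_1\varphi_0=-x^1\varphi_0$. So for $m=\pm1$ the positive radial profile $r\varphi_0$ is an eigenfunction with $\varepsilon=1$. On radial profiles, $M_\pm^{-1}$ have strictly positive kernels. By the Perron-Frobenius theorem, $\varepsilon=1$ is the lowest frequency and is simple in each of these two sectors. In general the lowest frequency is the minimum of $\av{\phi,M_-\phi}^{1/2}\av{\psi,M_+\psi}^{1/2}/|\av{\phi,\psi}|$. For $|m|\ge2$ both operators increase by $(m^2-1)/2r^2$, so there $\varepsilon>1$.

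For $m=0$ we count sign changes, as in the oscillation theory of Gantmacher and Krein. Write a radial function orthogonal to $\varphi_0$ as $\phi=\varphi_0\theta$. The operator $\mathsf S$ is compact, positive and self-adjoint for the norm
\[
\av{\phi,M_-\phi}=\tfrac12\int\rho_0|\theta'|^2 ,
\]
so we may regard it as acting on $-\theta'$ in a weighted $L^2$ space. We claim that it improves positivity in this variable.

Let $\theta$ be nonincreasing and nonconstant, and put $\psi=(\Pi_0M_+\Pi_0)^{-1}\phi$. Then $\psi\perp\varphi_0$, and $M_+\psi=\varphi_0(\theta+{\rm const})$. This source changes sign at most once, from positive to negative. Test the equation with the restriction of $\psi$ to one of its nodal intervals. Since $M_+>0$, the interval contains a point where the source has the sign of $\psi$. Hence $\psi$ too changes sign at most once, from positive to negative, and it must do so because $\psi\perp\varphi_0$. Writing $\mathsf S\phi=\varphi_0\tilde\theta$, we obtain
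\[
-r\rho_0(r)\tilde\theta'(r)=2\int_0^r\varphi_0\psi\,r'dr'\ge0 .
\]
Equality at some $r>0$ would make $\psi$, and hence the source, vanish on $(0,r)$ or on $(r,\infty)$. The source would then have one sign, and so would $\psi$, which is impossible. This proves the claim.

Next, $M_-(r^2\varphi_0)=-2(\varphi_0+r\varphi_0')$, and rescaling the Gross-Pitaevskii equation gives $M_+(\varphi_0+r\varphi_0')=2(\mu_0-r^2)\varphi_0$. Thus $\theta={\rm const}-r^2$ is an eigenfunction with $\varepsilon=2$, the mode of Ref.~\cite{pr}. It has $-\theta'>0$. By the Perron-Frobenius theorem, $\varepsilon=2$ is the lowest frequency with $m=0$ and is simple.

In the limit, then, only two excitations of zero angular momentum have energy at most $2$: one radial quantum, and one pair of dipole quanta with $m=\pm1$. The limiting spectrum is discrete, so the lemma holds for $\bH$. Finally, use the lowest four eigenvectors of $\bH$ with zero angular momentum as trial states for $\tH$, and conversely. By Lemma~\ref{apriori}(i), (iii) and the min-max principle, the corresponding eigenvalues differ by $O(L^CN^{-1/2})$.
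\end{proof}

Let $\Psi_n$, $n\ge1$, be the real excited eigenvectors of $\tH$ with zero angular momentum, and let $\omega_n\ge1$ be their excitation energies. Put
\[
w_n=\av{\Psi_n,W\Psi_0},\qquad S_1=\sum_nw_n^2/\omega_n,\qquad S_3=\sum_nw_n^2/\omega_n^3 .
\]
Lemma~\ref{comm} gives $w_n=\omega_nb_n+r_n$, where $b_n=\av{\Psi_n,B_G\Psi_0}$ and $r_n$ is the matrix element of a remainder satisfying Eq.~(\ref{negl}). By Lemma~\ref{apriori}(ii), $\|\sum_n t_n\Psi_n\|_{(0)}^2\le CL\sum_n\omega_nt_n^2$ for any coefficients $t_n$. Duality, Eq.~(\ref{Bbound}) and Lemma~\ref{apriori}(iii) therefore give
\[
\sum_nr_n^2/\omega_n\le\epsilon^2L^C=o(s),\qquad \sum_nb_n^2\le\sigma^2L^C=o(1).
\]
These bounds show that $S_3=o(s)$. Moreover, $B_G$ is real and antisymmetric, so
\[
S_1=\sum_nw_nb_n+\sum_nw_nr_n/\omega_n=\tfrac12\av{[W,B_G]}+\sqrt{S_1}\;o(\sqrt s).
\]
With Eq.~(\ref{WX}) we conclude that
\begin{equation}\label{sums}
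S_1=\tfrac12\kappa+o(s),\qquad S_3=o(s).
\end{equation}
The operator $W$ depends only on relative coordinates, so only states of the internal sector contribute to these sums. From here on $n$ labels those states in increasing order, and $\omega_1=E_{BM}$.

We now use the monopole sum rules \cite{str,pr}. Let $\zeta\in\mathbb R^{2N-2}$ be orthonormal relative coordinates, and let $H_{\rm rel}$ be the relative Hamiltonian, whose ground state energy is $E_0-1$. Put $Q=\frac12|\zeta|^2$ and $D=\zeta\cdot\nabla_\zeta+N-1$. Since $x\cdot\nabla G=-2G-w$,
\[
[H_{\rm rel},Q]=-D,\qquad [D,H_{\rm rel}]=4Q-2H_{\rm rel}-W,\qquad [D,Q]=2Q,\qquad [D,W]=-X .
\]
The eigenfunctions are Schwartz functions, so we may take matrix elements freely. With $q_n=\av{\Psi_n,Q\Psi_0}$, the first two identities give
\begin{equation}\label{eom}
(\omega_n^2-4)q_n=-w_n,\qquad \av Q=\tfrac12(E_0-1)+\tfrac14\av W=\tfrac12Ne_0+o(N).
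\end{equation}
The expectations of $[Q,[H_{\rm rel},Q]]$ and $[W,[H_{\rm rel},Q]]$ give
\begin{equation}\label{rules}
\sum_n\omega_nq_n^2=\av Q,\qquad \sum_n\omega_n(\omega_n^2-4)q_n^2=\tfrac12\av X .
\end{equation}
For a level with $\omega_n\ge2+\delta$, Eq.~(\ref{eom}) implies
\[
\omega_nq_n^2=O(w_n^2/\omega_n^3),\qquad \omega_n(\omega_n^2-4)q_n^2=w_n^2/\omega_n+O(w_n^2/\omega_n^3).
\]
Such levels contribute only $O(S_3)=o(N)$ to the first sum rule, so $\omega_1<2+\delta$. One of the two states in Lemma~\ref{isol} is the center-of-mass excitation. Hence $\omega_1\to2$, and $\omega_n\ge2+\delta$ for $n\ge2$. Since also $w_1^2/\omega_1=O(S_3)$, Eqs.~(\ref{WX})--(\ref{rules}) give
\[
\omega_1q_1^2=\tfrac12Ne_0+o(N),\qquad
\omega_1(\omega_1^2-4)q_1^2=\tfrac12\av X-S_1+O(S_3)=\kappa-\xi+o(s).
\]
Dividing the second relation by the first, and using $\omega_1+2\to4$, we find
\[
E_{BM}-2=\frac{\kappa-\xi}{2Ne_0}+o(s/N).
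\]
This is Eq.~(\ref{main}) for $\sigma\ge N^{-\beta}$. The higher levels matter here: a single-mode approximation to Eq.~(\ref{rules}) would omit $S_1$ and overestimate the anomaly by a factor $3/2$.

\subsection{Short-Range Limit: Dependence on the Scattering Length}\label{short}
Replacing a potential by a softer one is an idea that goes back to Dyson \cite{dy}, and a range $N^{-\beta}$ is used for this purpose in Ref.~\cite{ccs}. We need a replacement that preserves individual eigenvalues to better than $1/N$.

\begin{lemma}\label{univ}
There is $\beta\ge1$ with the following property. Let $v,v'$ be Gaussian potentials with couplings at most $g_0$, ranges at most $\ell=N^{-\beta}$, and the same value of $\alpha$. Then, for large $N$, the corresponding Hamiltonians $H,H'$ satisfy $|E_k-E_k'|\le N^{-2}$ for $k=0,1$.
\end{lemma}
\begin{proof}
The constants in this proof do not depend on $\beta$. Let $\Lambda\ge N^3$, and let $\Psi,\Psi'$ be real normalized vectors in the spectral subspaces $H\le\Lambda$ and $H'\le\Lambda$. We first show that
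\begin{equation}\label{cross}
|\av{\Psi,(H-H')\Psi'}|\le\Lambda^C\ell^{1/2}.
\end{equation}
Put $x=x_1-x_2$ and $y=(x_1+x_2)/2$, and regard $\Psi(x)$ as a vector in $L^2(dy\,dx_3\cdots dx_N)$. On that space let $T=-\frac14\Delta_y+H_{N-2}+1$. Then
\[
(-\Delta_x+v+T)\Psi=\Theta,\qquad
\Theta=\Big[H+1-\tfrac12(|x_1|^2+|x_2|^2)-\sum_{i\le2<j}v(x_i-x_j)\Big]\Psi .
\]
By Lemma~\ref{dens}, the terms $(H+1)\Psi$ and $|x_i|^2\Psi$ have norm at most $\Lambda^C$ for every $x$. For a term $v(x_i-x_j)\Psi$, take the norm in the remaining particle coordinates first and use the bound on $\rho^{(3)}$. Since $\|e^{t\Delta/8}v\|_2\le Ct^{-1/2}\|v\|_1$, this term has norm at most $\Lambda^Ct^{-1/2}$ after application of $e^{t\Delta_y/8}$. Splitting $e^{-tT}$ into two equal factors, we obtain
\[
\sup_x\|T^\nu e^{-tT}\Theta(x)\|\le\Lambda^Ct^{-\nu-1/2}e^{-t/4},\qquad \nu=0,\tfrac14 .
\]
Now $\Psi=\int_0^\infty e^{t(\Delta_x-v)}e^{-tT}\Theta\,dt$, and the kernel of $e^{t(\Delta_x-v)}$ is positive with mass at most one. Hence $\sup_x\|T^{1/4}\Psi(x)\|\le\Lambda^C$. Similarly, let $U=(-\Delta_x+T)^{-1}\Theta$. Translation by $x$ changes the free heat kernel by at most $C|x|^{1/2}t^{-1/4}$ in $L^1$, so $\|U(x)-U(0)\|\le\Lambda^C|x|^{1/2}$.

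We have $\Psi=U-(-\Delta_x+T)^{-1}v\Psi$. This resolvent has the Bessel kernel $K_0(\sqrt T|x-x'|)/2\pi$, and $|K_0(t)+\ln(t/2)+\gamma_E|\le Ct^{1/2}$ for all $t>0$, where $\gamma_E$ is Euler's constant. It follows that, for some vector $A$ independent of $x$,
\[
\Psi(x)+\Gamma*(v\Psi)(x)=A+O\big(\Lambda^C(|x|+\ell)^{1/2}\big).
\]
Integrate this against $vf$. By Eq.~(\ref{scat}) the left side becomes $\alpha\int v\Psi$, and by Eq.~(\ref{alpha}) the error becomes $O(\Lambda^C\ell^{1/2})$. Thus
\begin{equation}\label{bp}
\Psi(x)+\Gamma*(v\Psi)(x)=\alpha\int v\Psi+O\big(\Lambda^C(|x|+\ell)^{1/2}\big).
\end{equation}
The same relation holds for $\Psi'$ and $v'$, with the same $\alpha$. Pair Eq.~(\ref{bp}) with $v'\Psi'$, pair its primed version with $v\Psi$, and subtract. The terms containing $\Gamma$ and $\alpha$ cancel by symmetry, leaving $\int(v-v')\av{\Psi(x),\Psi'(x)}\,dx=O(\Lambda^C\ell^{1/2})$. Summing over pairs gives Eq.~(\ref{cross}).

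Noninteracting trial states show that $E_1,E_1'\le CN^2$. Let $\Psi'$ be normalized and in the span of the lowest $k+1$ internal eigenvectors of $H'$. Lemma~\ref{dens}, with cutoff $CN^2$, gives $\av{\Psi',H\Psi'}\le N^C$. Let $\Psi$ be the projection of $\Psi'$ onto $H\le\Lambda$. It lies in the internal sector, and $\|\Psi-\Psi'\|^2\le N^C/\Lambda$. By Eq.~(\ref{cross}),
\[
\av{\Psi,H\Psi}=\av{\Psi,H\Psi'}\le\av{\Psi,H'\Psi'}+\Lambda^C\ell^{1/2}\le E_k'+N^C\Lambda^{-1/2}+\Lambda^C\ell^{1/2}.
\]
Choose $\Lambda$ to be a large power of $N$, and then choose $\beta$ large. The min-max principle gives $E_k\le E_k'+N^{-2}$. Exchanging $H$ and $H'$ gives the opposite inequality.
\end{proof}

We can now finish the proof of the theorem. Fix $\ell$ as in Lemma~\ref{univ} and suppose that $\sigma<\ell$. By scaling, $\alpha(g,\sigma)=\alpha(g,\ell)+(2\pi)^{-1}\ln(\ell/\sigma)$. The function $\alpha(g',\ell)$ is continuous in $g'$ and diverges as $g'\to0$. Hence there is $g'<g$ with $\alpha(g',\ell)=\alpha(g,\sigma)$.

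For (c), Eq.~(\ref{alpha}) shows that the pair $(g',\ell)$ also satisfies $N\bar g'\to\gamma$. Section~\ref{breath} proves Eq.~(\ref{main}) for this pair. Lemma~\ref{univ} transfers it to $(g,\sigma)$, because $\sigma^2$ and $\ell^2$ are both $o(1/N)$. A general sequence splits into subsequences with $\sigma\ge\ell$ and $\sigma<\ell$, so (c) is proved.

For (b), note that $E_0>N$, and that $E_0\to N$ as $\sigma\to\infty$ at fixed $N$ and $g$. The same limit holds as $\sigma\to0$, as is known for two particles \cite{dka}. Indeed, points have zero capacity in 2D, so trial functions vanishing near all coincidences $x_i=x_j$ are dense in the form domain. A maximizer therefore exists. The trial state $\varphi_0^{\otimes N}$ gives
\[
E_0(\sigma)\le Ne_0-\tfrac12N\gamma\big(I-\av{\rho_0,G_\sigma*\rho_0}\big),
\]
and the bracket is positive and increasing in $\sigma$. Since $E_0=Ne_0+o(N)$ at $\sigma=N^{-1/2}$, we must have $\sigma_{\max}\to0$. For $\sigma<\ell$, Lemma~\ref{univ} and $g'<g$ give $E_0(g,\sigma)\le E_0(g,\ell)+N^{-2}$, whereas Eq.~(\ref{slope}) gives $E_0(g,2\ell)-E_0(g,\ell)\to\kappa\ln2$. Hence $\sigma_{\max}\ge\ell$. Equation~(\ref{slope}) then applies at $\sigma_{\max}$, where its left side vanishes. This proves (b).

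The proof of Lemma~\ref{univ} applies unchanged when $v\ge0$ is any nonzero bounded radial potential supported in $|x|\le\ell$, with $\int v\le g_0$. In particular, it covers the standard Gross-Pitaevskii scaling $v(x)=e^{2N}V(e^Nx)$, with $V\ge0$ nonzero, bounded, radial and compactly supported. Here $\alpha=N/2\pi+O(1)$, so $E_{BM}=2+\gamma^2I/(8\pi e_0N)+o(1/N)$ with $\gamma=2\pi$, whatever the shape of $V$.

\subsection{Comparison with Earlier Results}
In the Thomas-Fermi limit $\gamma\to\infty$ the trap and interaction energies are equal, so $\gamma I/e_0\to1$. The positive term of Eq.~(\ref{main}) becomes $\bar g/8\pi$. This is a relative shift of $\bar g/16\pi$, the value predicted in Ref.~\cite{opl}. In the opposite limit $\gamma\to0$ we have $e_0\to1$, $I\to1/2\pi$ and $J\to1/\pi$, and the shift becomes $(\gamma/2\pi)(\bar g/8\pi-\sigma^2)$.

For $g=\gamma/N$, parts (b) and (c) show that $E_{BM}-2$ changes from positive to negative at a range $\sigma_c$ with
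\begin{equation}
\sigma_c^2=\frac{gI}{4\pi J}\,[1+o(1)],\qquad \frac{\sigma_{\max}}{\sigma_c}\to\sqrt2 .
\end{equation}
The limiting ratio does not depend on $\gamma$. For large $N$, the lowering of the mode reported in Ref.~\cite{ia} thus begins only at $\sigma_c$, and the decrease of the energy only at $\sigma_{\max}$. The value $E_{BM}=2.0111$ found there at $\sigma=0.1$, followed by values below $2$ at larger ranges, agrees qualitatively with this change of sign.

\section{Conclusion}\label{conc}
We have derived the leading shift of the first breathing mode of a trapped 2D Bose gas from the $N$-body Hamiltonian. The result, Eq.~(\ref{main}), holds at every fixed mean-field coupling and for Gaussian ranges that vanish at any rate. It establishes the quantum anomaly as a shift of an isolated many-body eigenvalue, and shows that the finite range reverses its sign when $\sigma^2$ is of order $1/N$. The ground state energy has its maximum on the same scale. The statements are asymptotic in $N$, and do not provide numerical error bounds for ten particles or for ranges comparable to the trap length.

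\end{document}
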